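# An elementary proof that the log-concave MLE is computable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelrod and Valiant showed that the log-concave maximum likelihood estimator of $n$ points in $\mathbb R^d$ can be approximated to log-likelihood error $\varepsilon$ in time $\mathrm{poly}(n,d,1/\varepsilon,r)$, where $r$ bounds the norm of the optimal log-likelihood vector. Other work removed $r$. These proofs rest on the theory of sampling and volume computation for convex bodies. We give a short proof, also without $r$, that uses only calculus and elementary probability. The idea is to optimize over Lipschitz functions on all of $\mathbb R^d$ instead of tent functions on a polytope.

## 1. The result and earlier proofs

Let $X_1,\dots,X_n$ affinely span $\mathbb R^d$; otherwise the likelihood is unbounded. The log-concave MLE $p^\star$ maximizes $l(p)=\sum_i\log p(X_i)$ over log-concave densities.

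Let $X$ be the matrix with columns $X_i$, and let $\Delta\subset\mathbb R^n$ be the probability simplex. For $y\in\mathbb R^n$, the *tent function* and the *tent density* are
$$t_y(x)=\max\{\langle y,\alpha\rangle:\alpha\in\Delta,\ X\alpha=x\},\qquad p_y=e^{t_y}\Big/\int e^{t_y}.$$
Here $t_y=-\infty$ outside the convex hull of the data. The density $p_y$ is log-concave.

**Theorem.** Given $X_1,\dots,X_n$ and $\varepsilon,\tau\in(0,1)$, a randomized algorithm running in time $\mathrm{poly}(n,d,1/\varepsilon,\log(1/\tau))$ outputs $y\in\mathbb R^n$ and $c\in\mathbb R$ such that, with probability at least $1-\tau$,
$$l(p_y)\ge l(p^\star)-\varepsilon\qquad\text{and}\qquad\Big|c-\log\int e^{t_y}\Big|\le\varepsilon .$$

Time counts real arithmetic operations, comparisons, square roots, logarithms, and draws of uniform or Gaussian numbers.

### Earlier proofs

Cule, Samworth and Stewart [1] proved that $p^\star$ exists and is a tent density, and gave a convex formulation. Axelrod and Valiant [2] obtained time $\mathrm{poly}(n,d,1/\varepsilon,r)$. They use regular subdivisions, a sampler along lines, and the theory of hit-and-run and isotropic rounding. The theorem above contains their main theorem.

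Diakonikolas, Sidiropoulos and Stewart [3] independently obtained the running time stated here. Their proof and its merged version [4] are the simplest I know. They need:

1. the structure theorem of [1];
2. the bound $\max_i p^\star(X_i)/\min_i p^\star(X_i)\le(2nd)^{2nd}$, derived from a volume estimate for level sets;
3. polynomial-time linear programming and a convergence theorem for stochastic subgradient methods;
4. a total-variation sampler for tent densities.

The last item is the main difficulty. The density is sliced into level sets, the volume and sampling algorithms for convex bodies (for example [5]) are applied to these sets, and the results are combined by rejection sampling. Later, Chen, Mazumder and Samworth [6] smoothed the objective in $y$ to speed up convergence, while still integrating over the convex hull.

### What is new

The contribution is the proof, which uses none of items 1–4. We keep the gradient update of [2, 3]. Inside the algorithm, however, we replace the tent function by its Lipschitz envelope and multiply the density by a Gaussian. This has three effects.

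- One convolution shows that little likelihood is lost, and the same argument bounds the norm of a good parameter (Lemma 1).
- The optimization needs only expectations of Lipschitz functions. A sample that is close in mean square therefore suffices.
- The density to be sampled has no boundary and needs no rounding. A direct coupling proves that a simple walk produces such a sample (Lemma 3).

If sampling is taken as known, as in the earlier papers, Section 4 can be skipped. With Section 4, no cited theorem is used in the proof. The price is a polynomial of much higher degree, and I claim no practical speedup.

Several ingredients are standard. Lipschitz envelopes go back to Pasch, Hausdorff and McShane. Convolutions of the MLE were studied for statistical purposes in [7]. Lemma 2 is Zinkevich's regret bound [8]. Polynomial sampling bounds for nonsmooth convex potentials are known by other methods [9, 10]. Our proof of Lemma 3 combines Barker's acceptance rule [11], synchronous coupling [12, 13], and the use of a random direction in place of a gradient [14].

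## 2. Lipschitz tents

Write $|\cdot|$ for the Euclidean norm, $u=(1/n,\dots,1/n)$, $\bar y=\langle u,y\rangle$, and $\ell^\star=l(p^\star)/n$. Note that $|u-\alpha|\le1$ for all $\alpha\in\Delta$. Set
$$\delta=\frac{\varepsilon}{24n},\qquad\lambda=\frac\delta d,\qquad L=\frac n{\lambda^3}.$$

An invertible affine change of coordinates shifts all log-likelihoods by the same constant. It carries each tent density to the tent density with the same $y$. After centering and a Cholesky factorization, we may therefore assume
$$\sum_iX_i=0,\qquad XX^{\mathsf T}=\lambda I,\qquad\text{and hence}\qquad\sum_i|X_i|^2=\delta\le1.\tag{1}$$

Replace the constraint $X\alpha=x$ by a penalty:
$$H_y(x,\alpha)=\langle y,\alpha\rangle-L|x-X\alpha|,\qquad h_y(x)=\max_{\alpha\in\Delta}H_y(x,\alpha).$$
The function $h_y$ is $L$-Lipschitz, and it is concave because $H_y$ is jointly concave. Also $h_y\ge t_y$ and $t_y(X_i)\ge y_i$.

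In fact $h_y$ is the *smallest* concave $L$-Lipschitz function $g$ with $g(X_i)\ge y_i$ for all $i$. Indeed, any such $g$ satisfies $g(x)\ge g(X\alpha)-L|x-X\alpha|\ge H_y(x,\alpha)$.

Our objective is
$$F(y)=\bar y-A(y),\qquad A(y)=\log\int e^{h_y(x)-|x|^2/2}\,dx.$$
Since $|x|^2\le\delta$ on the convex hull of the data, $\log\int e^{t_y}\le A(y)+\delta$. Thus, for every $y$,
$$F(y)-\delta\ \le\ \bar y-\log\int e^{t_y}\ \le\ \frac{l(p_y)}n\ \le\ \ell^\star.\tag{2}$$
So it suffices to find $y$ with $F(y)$ close to $\ell^\star$.

**Lemma 1.** There is $w\in\mathbb R^n$ with $|w|\le L$ and $F(w)\ge\ell^\star-3\delta$.

*Proof.* Let $\phi_i=\log p^\star(X_i)$, so that $\bar\phi=\ell^\star$. Let $\zeta\in\mathbb R^d$ be random with density proportional to $e^{-\lambda L|\zeta|}$, and put
$$q(x)=\mathbb E\,p^\star\big((1-\lambda)x+\lambda\zeta\big)=\mathrm{const}\cdot\int p^\star(v)\,e^{-L|v-(1-\lambda)x|}\,dv.$$
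The first expression gives $\int q=(1-\lambda)^{-d}\le(1-\delta)^{-1}$. The second shows that $\log q$ is $L$-Lipschitz.

We have $\mathbb E|\zeta|=d/(\lambda L)=\delta\lambda/n$. By Markov's inequality, the event $\mathcal E=\{|\zeta|\le\lambda/n\}$ has probability at least $1-\delta$. On $\mathcal E$, (1) shows that $\beta=u+X^{\mathsf T}\zeta/\lambda$ lies in $\Delta$ and satisfies $X\beta=\zeta$. By symmetry, $\mathbb E[\beta\mid\mathcal E]=u$.

For $\alpha\in\Delta$, log-concavity of $p^\star$ and then Jensen's inequality give
$$q(X\alpha)\ge(1-\delta)\,\mathbb E\big[e^{\langle\phi,\,(1-\lambda)\alpha+\lambda\beta\rangle}\,\big|\,\mathcal E\big]\ge(1-\delta)\,e^{\langle y,\alpha\rangle},$$
where $y_i=(1-\lambda)\phi_i+\lambda\bar\phi$. Since $\log q$ is $L$-Lipschitz, it follows that $q\ge(1-\delta)e^{h_y}$ everywhere. Hence
$$\int e^{h_y}\le(1-\delta)^{-2}\le e^{3\delta},\qquad\text{while}\qquad\bar y=\ell^\star.$$

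Finally, let $w_i=h_y(X_i)-h_y(0)$. Then $|w_i|\le L|X_i|$, so $|w|\le L$. We have $\bar w\ge\bar y-h_y(0)$, and minimality gives $h_w\le h_y-h_y(0)$. Therefore $F(w)\ge\bar y-\log\int e^{h_y}\ge\ell^\star-3\delta$. ∎

## 3. Gradient steps

**Lemma 2.** Let $\Pi$ be the projection onto a closed convex set $C$, and let $a_0,w\in C$ with $|a_0-w|\le R$. Suppose that $|v_k|\le G$ and $a_{k+1}=\Pi(a_k+\theta v_k/G^2)$, where $\theta>0$. If $T\ge R^2G^2/\theta^2$, then
$$\frac1T\sum_{k<T}\langle v_k,w-a_k\rangle\le\theta.$$

*Proof.* Projection does not increase the distance to $w$, so
$$|a_{k+1}-w|^2\le|a_k-w|^2-\frac{2\theta}{G^2}\langle v_k,w-a_k\rangle+\frac{\theta^2}{G^2}.$$
Summing over $k$ bounds the average by $R^2G^2/(2\theta T)+\theta/2\le\theta$. ∎

**Evaluating $h_y$.** The concave function $H_y(x,\cdot)$ has the supergradient $y+LX^{\mathsf T}\nu$ at $\alpha$, where $\nu$ is the unit vector along $x-X\alpha$, or $0$ if $x=X\alpha$. Its norm is at most $G=|y|+L$.

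Apply Lemma 2 to these supergradients, with $C=\Delta$, $a_0=u$, $R=1$, and $w$ a maximizer. (Projection onto $\Delta$ is done by sorting and thresholding.) By concavity, the best iterate $\alpha$ satisfies
$$h_y(x)-\theta\le H_y(x,\alpha)\le h_y(x).\tag{3}$$
The time is $\mathrm{poly}(n,d,L,|y|,1/\theta)$, for every $x$.

## 4. Sampling

**Lemma 3.** Let $h:\mathbb R^d\to\mathbb R$ be concave and $L$-Lipschitz, with $L\ge d+2$. Let $\mu$ be the density proportional to $e^{h(z)-|z|^2/2}$, and let $0<\rho<1$. One can generate a point $x$ that can be coupled with $z\sim\mu$ so that
$$\mathbb E|x-z|^2\le\rho^2.$$
This takes $\mathrm{poly}(L,1/\rho)$ operations and evaluations of $h$ to accuracy $1/\mathrm{poly}(L,1/\rho)$. Moreover, $\mathbb E|z|^4\le(L+1)^4$.

*Proof.* **The moment.** Let $m^4=\mathbb E|z|^4$. Integration by parts, in the form $\int\operatorname{div}\big(|z|^2z\,\mu(z)\big)\,dz=0$, gives
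$$m^4=(d+2)\,\mathbb E|z|^2+\mathbb E\big[|z|^2\langle z,\nabla h(z)\rangle\big]\le Lm^2+Lm^3.$$
Thus $m-1\le m^2/(m+1)\le L$. In particular, $M=L+1+|z|$ satisfies $\mathbb EM^4\le(3L)^4$.

**The walk.** Put $s=\rho^2/(2500L^5)$ and $\kappa=s^2/(4d)$. Let $\tilde h$ denote $h$ evaluated to accuracy $s^2$. Start at $x=0$ and take $N=\lceil1/(\kappa s)\rceil$ steps. In each step, draw independently $\xi$ uniform on the sphere of radius $s$ and $U$ uniform on $[0,1]$, and move to
$$x'=(1-\kappa)x+\mathbf 1_{U\le a}\,\xi,\qquad a=\frac12+\frac{\tilde h(x+\xi)-\tilde h(x)}4\in[0,1].$$

For the analysis only, start a second walk at $z\sim\mu$ and drive it with the same $\xi$ and $U$:
$$z'=z+\mathbf 1_{U\le b}\,\xi,\qquad b=\frac{\mu(z+\xi)}{\mu(z)+\mu(z+\xi)}.$$
The product $\mu(z)b$ is unchanged by $(z,\xi)\mapsto(z+\xi,-\xi)$. So this walk is reversible, and $z$ has law $\mu$ at every step.

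**One step.** Condition on the current pair $(x,z)$. The difference $D=x-z$ becomes
$$D'=(1-\kappa)D+V,\qquad V=(\mathbf 1_{U\le a}-\mathbf 1_{U\le b})\,\xi-\kappa z.$$
We claim that
$$\mathbb E|V|^2\le3s^3M^2,\qquad\langle D,\mathbb EV\rangle\le s^3M^2|D|.\tag{4}$$

Write $b=\sigma(\omega)$, where $\sigma(\omega)=1/(1+e^{-\omega})$ and
$$\omega=h(z+\xi)-h(z)-\langle z,\xi\rangle-s^2/2,\qquad|\omega|\le sM.$$
We have $\sigma(0)=\frac12$, $\sigma'(0)=\frac14$, and $|\sigma'|,|\sigma''|\le\frac14$. Both $a$ and $b$ are therefore within $sM/4$ of $\frac12$, so the two indicators differ with probability at most $sM$. This gives $\mathbb E|V|^2\le2s^3M+2\kappa^2|z|^2\le3s^3M^2$.

Next, Taylor's formula gives $|b-\frac12-\frac\omega4|\le\omega^2/8$. Hence
$$a-b=\tfrac14\psi(\xi)+\tfrac14\langle z,\xi\rangle+\eta,\qquad|\eta|\le\frac{s^2}2+\frac{s^2}8+\frac{s^2M^2}8\le s^2M^2,$$
where $\psi(\xi)=h(z+\xi+D)-h(z+\xi)-h(x)+h(z)$. Since $\frac14\mathbb E[\langle z,\xi\rangle\xi]=\kappa z$, we get
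$$\mathbb EV=\tfrac14\mathbb E[\psi(\xi)\xi]+\mathbb E[\eta\xi].$$
By concavity of $h$, $\psi(\xi)$ does not increase when $\xi$ moves in the direction $D$. Pairing $\xi$ with its mirror image in the hyperplane $D^\perp$ therefore shows that $\mathbb E[\psi(\xi)\langle D,\xi\rangle]\le0$. This proves (4).

**Iteration.** We have $2s^3M^2|D|\le\kappa|D|^2+4ds^4M^4$ and $ds\le1$. So (4) gives
$$\mathbb E|D'|^2\le(1-\kappa)^2|D|^2+(1-\kappa)\big(\kappa|D|^2+4s^3M^4\big)+3s^3M^2\le(1-\kappa)|D|^2+7s^3M^4.$$
Remove the conditioning and iterate. Initially $\mathbb E|D|^2=\mathbb E|z|^2\le\mathbb EM^4$, and $(1-\kappa)^N\le e^{-1/s}\le s$. After $N$ steps,
$$\mathbb E|D|^2\le\Big(s+\frac{7s^3}\kappa\Big)\mathbb EM^4\le29\,ds\,(3L)^4\le\rho^2.\qquad∎$$

## 5. Proof of the theorem

**The algorithm.** Let $y^0=0$ and $T=\lceil L^2/\delta^2\rceil$. For $k=0,\dots,T-1$:

1. Draw $x^k$ by Lemma 3, with $h=h_{y^k}$ and $\rho=\delta/L$.
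2. By (3), find $\alpha^k\in\Delta$ with $H_{y^k}(x^k,\alpha^k)\ge h_{y^k}(x^k)-\delta$.
3. Set $y^{k+1}=y^k+\delta(u-\alpha^k)$.

Return $Y$, chosen uniformly from $y^0,\dots,y^{T-1}$. Since $|y^k|\le T\delta$, every evaluation by (3) takes polynomial time. The total time is $\mathrm{poly}(n,d,1/\varepsilon)$.

**The likelihood.** Take $w$ from Lemma 1. Fix a round, condition on the earlier rounds, and drop the superscripts. Step 2 gives
$$(h_w-h_y)(x)\ge H_w(x,\alpha)-H_y(x,\alpha)-\delta=\langle w-y,\alpha\rangle-\delta.$$
Let $z$ be the exact sample coupled to $x$. Use Jensen's inequality, and then the fact that $h_w-h_y$ is $2L$-Lipschitz:
$$A(w)-A(y)=\log\mathbb E\,e^{(h_w-h_y)(z)}\ge\mathbb E(h_w-h_y)(z)\ge\mathbb E(h_w-h_y)(x)-2\delta.$$
Together these give
$$F(w)-F(y)\le\mathbb E\langle u-\alpha,\,w-y\rangle+3\delta.$$

Average over the rounds. Lemma 2 applies to every realization, with $C=\mathbb R^n$, $G=1$, $R=L$ and $\theta=\delta$. It yields
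$$\mathbb EF(Y)\ge F(w)-4\delta\ge\ell^\star-7\delta.$$
Define $\Gamma(y)=\ell^\star+\delta-F(y)$. By (2) and the last display,
$$0\le l(p^\star)-l(p_y)\le n\,\Gamma(y)\quad\text{for all }y,\qquad\mathbb E\,\Gamma(Y)\le8\delta.\tag{5}$$

This already proves the main theorem of [2], without $r$. Run the algorithm with $\varepsilon\tau$ in place of $\varepsilon$; by Markov's inequality, $l(p_Y)\ge l(p^\star)-\varepsilon$ with probability at least $1-\tau$. It remains to compute the normalizing constant and to make the dependence on $1/\tau$ logarithmic.

**Estimating $A(y)$.** For $\gamma\in[0,1]$, let $\mu_\gamma$ be the density proportional to $e^{\gamma h_y(z)-|z|^2/2}$. Differentiating the logarithm of its normalizing constant in $\gamma$ gives the usual thermodynamic integration identity
$$A(y)=\frac d2\log(2\pi)+\int_0^1\mathbb E_{\mu_\gamma}[h_y]\,d\gamma.$$
Draw $\gamma$ uniformly, draw $x$ by Lemma 3 with $h=\gamma h_y$ and $\rho=\delta/L$, and evaluate $h_y(x)$ to accuracy $\delta$. This estimates the integral with bias at most $2\delta$.

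The estimate lies within $\delta+L|x|$ of $h_y(0)$, and $\mathbb E|x|^2\le(L+2)^2$ by Lemma 3. So its variance is $O(L^4)$. By Chebyshev's inequality, an average of $O(L^4/\delta^2)$ independent copies has error at most $3\delta$ with probability at least $3/4$. The median of $O(\log(1/\tau'))$ such averages fails with probability at most $\tau'$.

**Amplification.** Run the algorithm $J=\lceil\log_2(2/\tau)\rceil$ times independently. By (5) and Markov's inequality, some output has $\Gamma\le16\delta$, except with probability at most $\tau/2$. Estimate $A$, and hence $F$, at each output, with $\tau'=\tau/(2J)$. Return the output $y$ with the largest estimate of $F$, and let $c$ be the estimate of $A(y)$.

With probability at least $1-\tau$, we have $\Gamma(y)\le22\delta$ and $|c-A(y)|\le3\delta$. Then (5) gives
$$l(p^\star)-l(p_y)\le22n\delta\le\varepsilon.$$
Also $\ell^\star\le F(y)+21\delta$, so (2) gives $|A(y)-\log\int e^{t_y}|\le21\delta$. Thus $|c-\log\int e^{t_y}|\le24\delta\le\varepsilon$. Returning to the original coordinates leaves $y$ unchanged and adds a known log-determinant to $c$. ∎
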